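\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\om}{\underline{\omega}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\ord}{ord}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{An elementary comparison of integral structures\\ on modular forms of full level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be a prime, let $r\geq1$, and let $N\geq3$ be prime to $p$. Among the modular forms of weight $2k$ and level $\Gamma(Np^r)$ over $\Q_p(\zeta_{Np^r})$, those integral at $\infty$ form a lattice, and those integral at every cusp form a sublattice. Using intersection theory, Kling proved that the annihilator of the quotient has exponent at most $2kp^{r-1}(pr-r+1)$, with equality when $p^r>3$. We give a short proof by $q$-expansions, which also gives equality for $p^r=2,3$. It rests on a minimum principle: a weakly holomorphic form of negative weight attains its least $p$-adic valuation at a cusp where it has a pole.
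\end{abstract}

\tableofcontents

\section{Introduction}

Let $p$ be a prime and let $k\geq1$, $r\geq1$ and $N\geq3$ be integers with $p\nmid N$. Put $L=Np^r$ and $R=\Z_p[\zeta_L]$. The ring $R$ has uniformizer $\varpi=1-\zeta_{p^r}$ and fraction field $K=\Q_p(\zeta_L)$. Let $\X$ be the compactified modular curve of level $\Gamma(L)$ over $R$, as in \cite{KM85}, and let $\om^{\otimes2k}$ be its sheaf of modular forms of weight $2k$. The $K$-vector space $H^0(\X_{/K},\om^{\otimes2k})$ contains two natural lattices,
\[
H^0(\X,\om^{\otimes2k})\subseteq M_{2k}(\Gamma(L),R).
\]
A form lies in the larger one if its $q$-expansion at $\infty$ has coefficients in $R$, and in the smaller one if this holds at every cusp. The annihilator of the quotient is $\varpi^eR$ for some $e\geq0$, and the problem is to find the exponent $e$.

For forms of weight $w$ on $\Gamma_0(p)$, Deligne and Rapoport \cite[VII, 3.20]{DR73} bounded the analogous exponent of $p$ by $wp/(p-1)$, using the geometry of the fiber at $p$. Edixhoven \cite{Edi06} studied cusp forms of weight two when $p$ divides the level exactly once. Conrad \cite{Con17} set up an intersection-theoretic method that allows any power of $p$ in the level. For newforms, \v{C}esnavi\v{c}ius, Neururer and Saha \cite{CNS19} obtained bounds by automorphic methods.

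The exponent $e$ itself was determined by Kling \cite[Theorems 1.1 and 1.2]{Kli23}, except when $p^r=2$ or $3$. His upper bound follows Conrad's method. It requires the inverse of a matrix of intersection numbers of size $p^r+p^{r-1}-1$, and the degree of $\om^{\otimes 2}$ on each component of the special fiber. His lower bound uses three separate products of Klein forms.

Zywina \cite[Theorem 3.3]{Zyw20} had earlier bounded the denominators introduced by the Atkin--Lehner operator on $\Gamma_1(n)$. Applied to $f(L\tau)$ with $n=L^2$, his theorem gives Kling's upper bound at the cusp $0$. Its proof is a reduction to the theorem of Deligne and Rapoport, so it too depends on the geometry of a fiber at $p$.

We prove Kling's two theorems without using the special fiber, and we remove the hypothesis $p^r>3$ from the second.

\begin{thm}\label{thm:upper}
For all $k,r\geq1$, all $N\geq3$ and all primes $p\nmid N$, we have
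\[
e\leq2kp^{r-1}(pr-r+1).
\]
\end{thm}

\begin{thm}\label{thm:lower}
Under the same hypotheses, $e=2kp^{r-1}(pr-r+1)$.
\end{thm}

The idea is that a modular form whose zeros all lie at a few cusps has, for its weight, the worst denominators among forms integral at those cusps. We make this precise in Proposition \ref{prop:compare} and apply it to two forms.
\begin{itemize}
\item A form $G$ vanishing only at $\infty$ shows that $\Gamma_0(p^r)$ preserves integrality.
\item A form $g$ of weight two, vanishing only at the cusps in $\Gamma_0(p^r)\infty$, then gives the upper bound. The power $g^k$ attains this bound.
\end{itemize}
The $q$-expansion principle is used only to restate the problem in terms of Fourier series. After that we need the basic properties of $\Delta$ and $j$, the transformation laws of Klein forms, and the Fourier series of the second Bernoulli polynomial.

Several ingredients have earlier sources. Writing symmetric functions of the conjugates of a modular function as polynomials in $j$ is the classical way to prove integrality over $\Z[j]$; see \cite[Ch.~2, Lemma 2.1]{KL81} or \cite[Proposition 6.2]{JKS26}. Passing to level one in order to bound an order of vanishing modulo a prime is the method of Sturm \cite{Stu87}. The existence of $G$ is a version of the theorem of Kubert and Lang that Siegel units have maximal rank \cite[Ch.~2]{KL81}; we include a direct proof. For $r\geq2$, the form $g$ is the one Kling uses for his lower bound, after two of its three factors are cancelled. What we add about $g$ is that it also yields the upper bound, and that on $\Gamma(p^r)$ it serves for every $p^r$.

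Section \ref{sec:exponent} restates the problem and proves the minimum principle. Section \ref{sec:klein} constructs $G$ and $g$. Section \ref{sec:bounds} deduces the two theorems.

\subsection{Notation}

Fix a field embedding $K\subset\C$ under which $\zeta_L=e^{2\pi i/L}$, and write $\zeta_n=e^{2\pi i/n}$ for $n\mid L$. Let $\nu$ be the valuation of $K$ with $\nu(\varpi)=1$, so that $\nu(p)=p^{r-1}(p-1)$. For an $L$th root of unity $\zeta\neq1$,
\begin{equation}\label{eq:cyc}
\nu(1-\zeta)=\begin{cases}p^{r-s}&\text{if $\zeta$ has order $p^s$,}\\0&\text{if the order of $\zeta$ is not a power of $p$.}\end{cases}
\end{equation}

For $\tau$ in the upper half plane $\mathcal H$, put $q=e^{2\pi i\tau}$ and $t=q^{1/L}$. Let
\[
A=R((t))[1/p],\qquad U=R[[t]]^\times .
\]
For $0\neq F\in A$, let $\nu(F)$ be the least valuation of a coefficient of $F$. Since $(R/\varpi)((t))$ is a domain, $\nu(FF')=\nu(F)+\nu(F')$. We write $\ord F$ for the least exponent of $q$ in a nonzero Laurent series $F$, and a bar for reduction modulo $\varpi$.

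A \emph{weakly holomorphic form} is holomorphic on $\mathcal H$ and may have poles at the cusps; a \emph{modular form} has no poles. Unless stated otherwise, both have level $\Gamma(L)$ and even weight. If $f$ has weight $w$ and $\gamma=\smat abcd\in\SL_2(\Z)$, we put $(f|\gamma)(\tau)=(c\tau+d)^{-w}f(\gamma\tau)$. This depends only on $\gamma$ modulo $L$, and we identify it with its Fourier series in $t$. The letter $\gamma$ always denotes an element of $\SL_2(\Z)$.

\section{The exponent}\label{sec:exponent}

\subsection{Formulation by $q$-expansions}

\begin{defn}
A weakly holomorphic form $f$ is \textbf{bounded} if $f|\gamma\in A$ for every $\gamma$. A bounded form $u$ is a \textbf{unit} if it has no zeros on $\mathcal H$ and $1/u$ is bounded.
\end{defn}

Products of bounded forms are bounded. A weakly holomorphic form $u$ without zeros on $\mathcal H$ is a unit as soon as every $u|\gamma$ lies in $K^\times t^{\Z}U$.

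Identify $H^0(\X_{/\C},\om^{\otimes2k})$ with the classical space of modular forms, so that the $q$-expansions of $f$ are the series $f|\gamma$. The $q$-expansion principle \cite[VII, Th\'eor\`eme 3.9]{DR73} says that, for $B=R$ or $K$, a form $f$ lies in $H^0(\X_{/B},\om^{\otimes2k})$ if and only if $f|\gamma\in B[[t]]$ for \emph{every} $\gamma$. Since $H^0(\X_{/K},\om^{\otimes2k})=H^0(\X,\om^{\otimes2k})[1/p]$, the modular forms over $K$ are exactly the bounded ones. Scaling each of them to have $\nu(f)=0$, we obtain
\begin{equation}\label{eq:e}
e=\sup_{f,\gamma}\bigl(\nu(f)-\nu(f|\gamma)\bigr),
\end{equation}
where $f$ runs over the nonzero bounded modular forms of weight $2k$. The scheme $\X$ plays no further role.

\subsection{A minimum principle}

\begin{lem}\label{lem:min}
Let $h\neq0$ be a bounded weakly holomorphic form of weight $-w<0$. Then $\gamma\mapsto\nu(h|\gamma)$ attains its minimum at some $\gamma$ with $\ord(h|\gamma)<0$.
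\end{lem}

\begin{proof}
Scale $h$ so that the minimum is $0$. Let $h_1,\dots,h_n$ be the forms $h|\gamma$, one for each class in $\SL_2(\Z)/\Gamma(L)$, numbered so that $\nu(h_i)=0$ exactly for $i\leq m$. Let $F$ be the $m$th elementary symmetric polynomial in $h_1,\dots,h_n$. It is a weakly holomorphic form of level one and weight $-mw$, with coefficients in $R$. Every term of $F$ other than $h_1\cdots h_m$ is divisible by $\varpi$, so
\[
\bar F=\bar h_1\cdots\bar h_m\neq0.
\]
Recall that $\Delta\in q+q^2\Z[[q]]$ and $j\in q^{-1}+\Z[[q]]$. The form $F^{12}\Delta^{mw}$ has level one and weight zero, so it equals $P(j)$ for a polynomial $P$. Subtracting leading terms one at a time shows that $P$ has coefficients in $R$. Reducing modulo $\varpi$, we find that $\bar P\neq0$ and
\[
12\ord\bar F+mw=-\deg\bar P\leq0.
\]
Hence $\ord\bar F<0$, so $\ord h_i\leq\ord\bar h_i<0$ for some $i\leq m$.
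\end{proof}

\begin{prop}\label{prop:compare}
Let $u$ be a modular form of weight $l>0$ which is a unit, and let $f\neq0$ be a bounded modular form of weight $w\geq0$. Then
\[
\gamma\longmapsto\nu(f|\gamma)-\frac wl\,\nu(u|\gamma)
\]
attains its minimum at some $\gamma$ with $\ord(u|\gamma)>0$.
\end{prop}

\begin{proof}
For $n\geq1$, the form $h=f^{ln}/u^{wn+1}$ is bounded of weight $-l$, and $h|\gamma$ can have a pole only if $\ord(u|\gamma)>0$. By Lemma \ref{lem:min}, the function
\[
\frac{\nu(h|\gamma)}{ln}=\nu(f|\gamma)-\Bigl(\frac wl+\frac1{ln}\Bigr)\nu(u|\gamma)
\]
attains its minimum at some $\gamma_n$ with $\ord(u|\gamma_n)>0$. One class modulo $L$ contains $\gamma_n$ for infinitely many $n$. Let $n\to\infty$ through these values.
\end{proof}

\section{Klein forms}\label{sec:klein}

For a row vector $x=(x_1,x_2)\in\Q^2\setminus\Z^2$, put $z=x_1\tau+x_2$ and $q_z=e^{2\pi iz}$. The Klein form
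\begin{equation}\label{eq:prod}
\kappa_x(\tau)=e^{\pi i(x_1-1)z}(1-q_z)\prod_{n\geq1}\frac{(1-q^nq_z)(1-q^nq_z^{-1})}{(1-q^n)^2}
\end{equation}
is holomorphic and has no zeros on $\mathcal H$. For $\gamma=\smat abcd$ and $m\in\Z^2$ it satisfies
\begin{align}
\kappa_x(\gamma\tau)&=(c\tau+d)^{-1}\kappa_{x\gamma}(\tau),\label{eq:K1}\\
\kappa_{x+m}^2&=e^{2\pi i(x_1m_2-x_2m_1)}\kappa_x^2.\label{eq:K2}
\end{align}
See \cite[Ch.~2, \S1]{KL81} or \cite[Proposition 2.1]{EKS11}. We write $\langle y\rangle$ for the fractional part of a real number $y$, and set $\beta(y)=\langle y\rangle(\langle y\rangle-1)$.

\subsection{A form vanishing at one cusp}

\begin{lem}\label{lem:G}
There is a modular form $G$ of positive weight which is a unit and has the following properties.
\begin{enumerate}
\item[a.] $\nu(G|\gamma)=\nu(G)$ for all $\gamma\in\Gamma_0(p^r)$.
\item[b.] $\ord(G|\gamma)>0$ if and only if $\gamma\equiv\pm\smat1*01\pmod L$.
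\end{enumerate}
\end{lem}

\begin{proof}
Let $T=L^{-1}\Z^2/\Z^2$. For $0\neq x\in T$, the power $u_x=\kappa_x^{2L}$ is well defined by \eqref{eq:K2}. By \eqref{eq:K1} it has weight $-2L$ and level $\Gamma(L)$, and $u_x|\gamma=u_{x\gamma}$. Taking $0\leq x_1<1$ in \eqref{eq:prod} gives
\begin{equation}\label{eq:ux}
u_x\in\lambda_x\,q^{L\beta(x_1)}\,U,\qquad
\lambda_x=\begin{cases}(1-e^{2\pi ix_2})^{2L}&\text{if }x_1=0,\\1&\text{otherwise.}\end{cases}
\end{equation}
So each $u_x$ is a unit. By \eqref{eq:cyc}, $\nu(u_x)$ is zero unless $x$ lies in the subgroup $C$ generated by $(0,p^{-r})$, and on $C$ it depends only on the order of $x$. The group $\Gamma_0(p^r)$ acts on $T$ by automorphisms preserving $C$. Hence every product $G=\prod_{x\neq0}u_x^{m_x}$ with $m_x\in\Z$ satisfies (a).

It remains to choose the $m_x$. The Fourier series of $\beta$ and M\"obius inversion give the absolutely convergent expansions
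\begin{equation}\label{eq:mob}
\beta(y)=\frac1{\pi^2}\sum_{n\geq1}\frac{\cos(2\pi ny)-1}{n^2},\qquad
\cos(2\pi y)-1=\pi^2\sum_{n\geq1}\frac{\mu(n)}{n^2}\beta(ny).
\end{equation}
Let $\chi$ be the indicator function of $\{\pm\binom10\}$ on column vectors $v\in(\Z/L\Z)^2$. It is even and vanishes at $0$, so by finite Fourier inversion it is a real linear combination of the functions $\cos(2\pi xv)-1$ with $x\in T$. By \eqref{eq:mob}, with the terms grouped according to $n$ modulo $L$, it is therefore a real linear combination of the functions $\beta(xv)$ with $0\neq x\in T$. These functions and $\chi$ take rational values, so the coefficients may be chosen rational. Clearing denominators gives integers $m_x$ and $m>0$ with
\[
\sum_{x\neq0}m_x\beta(xv)=m\chi(v)\qquad\text{for all }v.
\]
If $v$ is the first column of $\gamma$, then $xv$ is the first coordinate of $x\gamma$. So \eqref{eq:ux} gives $\ord(G|\gamma)=Lm\chi(v)$, which proves (b). It also shows that $G$ is nonconstant and holomorphic at the cusps, so its weight is positive.
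\end{proof}

\subsection{A form of weight two}

\begin{lem}\label{lem:g}
The function $g(\tau)=\kappa_{(1/p,0)}(p^r\tau)^{-2}$ is a modular form of weight $2$ on $\Gamma(p^r)$, and it is a unit. Let $\gamma=\smat abcd$ and $p^s=\gcd(c,p^r)$.
\begin{enumerate}
\item[a.] If $s=r$, then $\ord(g|\gamma)>0$ and $\nu(g|\gamma)=0$.
\item[b.] If $s<r$, then $\ord(g|\gamma)=0$ and $\nu(g|\gamma)=-2p^{r-1}\bigl((r-s)(p-1)+1\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
The integers $p^{r-s}a$ and $c/p^s$ are coprime, so they form the first column of a matrix $\gamma'\in\SL_2(\Z)$. Then, for some $n\in\Z$,
\[
\begin{pmatrix}p^r&0\\0&1\end{pmatrix}\gamma=\gamma'\begin{pmatrix}p^s&n\\0&p^{r-s}\end{pmatrix},
\qquad\gamma'=\begin{pmatrix}p^{r-s}a&b'\\c/p^s&d'\end{pmatrix}.
\]
Put $\tau'=(p^s\tau+n)/p^{r-s}$. We have $p^r\cdot\gamma\tau=\gamma'\tau'$ and $c\tau+d=p^{r-s}\bigl((c/p^s)\tau'+d'\bigr)$, so \eqref{eq:K1} gives
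\begin{equation}\label{eq:gslash}
(g|\gamma)(\tau)=p^{-2(r-s)}\,\kappa_{(p^{r-s-1}a,\;b'/p)}(\tau')^{-2}.
\end{equation}

Suppose $s=r$. Then $p\nmid a$, and we may take $b'=p^rb$, $d'=d$ and $n=0$. By \eqref{eq:K2} and \eqref{eq:prod},
\[
g|\gamma=\zeta_p^{-p^{r-1}ab}\,\kappa_{(\langle a/p\rangle,0)}(p^r\tau)^{-2}\in q^{-p^r\beta(a/p)}\,U.
\]
The exponent $-p^r\beta(a/p)$ is a positive element of $p^{-1}\Z$, which proves (a). If $\gamma\in\Gamma(p^r)$, then $\langle a/p\rangle=1/p$ and $p\mid b$, so the same formula gives $g|\gamma=g$.

Suppose $s<r$. Then $p^{r-s-1}a$ is an integer, and $p\nmid b'$ because $\det\gamma'=1$. By \eqref{eq:K2}, replacing $p^{r-s-1}a$ by $0$ in \eqref{eq:gslash} changes the right side by a $p$th root of unity. Since $e^{2\pi i\tau'}=\zeta_{p^{r-s}}^n\,t^{Np^{2s}}$, the product \eqref{eq:prod} gives
\[
g|\gamma\in p^{-2(r-s)}(1-\zeta_p^{b'})^{-2}\,U.
\]
Now (b) follows from $\nu(p)=p^{r-1}(p-1)$ and $\nu(1-\zeta_p^{b'})=p^{r-1}$. The two cases together show that $g$ is a unit and is holomorphic at the cusps.
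\end{proof}

\section{Computing the exponent}\label{sec:bounds}

\subsection{An upper bound}

The next statement is known. In geometric terms it says that the cusps in $\Gamma_0(p^r)\infty$ meet a single irreducible component of the special fiber, an Igusa curve \cite[13.7.6, 13.9.3]{KM85}. Here it follows from the minimum principle.

\begin{prop}\label{prop:inv}
If $f\neq0$ is a bounded modular form and $\gamma\in\Gamma_0(p^r)$, then $\nu(f|\gamma)\geq\nu(f)$.
\end{prop}

\begin{proof}
Let $w$ and $l$ be the weights of $f$ and $G$, and apply Proposition \ref{prop:compare} with $u=G$. By Lemma \ref{lem:G}(b), the minimum is attained at a matrix congruent to some $\pm\smat1b01$ modulo $L$. Such a matrix acts on Fourier series by $t\mapsto\zeta_L^bt$, which preserves $\nu$. So the minimum is also attained at the identity, and
\[
\nu(f|\gamma)-\nu(f)\geq\frac wl\bigl(\nu(G|\gamma)-\nu(G)\bigr).
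\]
The right side is zero by Lemma \ref{lem:G}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $f\neq0$ be a bounded modular form of weight $2k$, and apply Proposition \ref{prop:compare} with $u=g$. By Lemma \ref{lem:g}, the minimum is attained at some $\gamma_0\in\Gamma_0(p^r)$, and $\nu(g|\gamma_0)=0$. Together with Proposition \ref{prop:inv}, this gives
\begin{equation}\label{eq:main}
\nu(f|\gamma)-k\,\nu(g|\gamma)\geq\nu(f|\gamma_0)\geq\nu(f)\qquad\text{for every }\gamma.
\end{equation}
By Lemma \ref{lem:g}, the quantity $-\nu(g|\gamma)$ is largest when $s=0$. Therefore
\[
\nu(f)-\nu(f|\gamma)\leq-k\,\nu(g|\gamma)\leq2kp^{r-1}(pr-r+1),
\]
and the theorem follows from \eqref{eq:e}.
\end{proof}

\subsection{A lower bound}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take $f=g^k$ and $\gamma=\smat0{-1}10$. By Lemma \ref{lem:g}, we have $\nu(f)=0$ and $\nu(f|\gamma)=-2kp^{r-1}(pr-r+1)$. By \eqref{eq:e}, the bound of Theorem \ref{thm:upper} is attained.
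\end{proof}

In fact $f=g^k$ gives equality in \eqref{eq:main} for every $\gamma$, so this one form has the largest possible denominators at all cusps at once.

\begin{rmk}
The bound improves for cusp forms. Suppose that $f\neq0$ is bounded of weight $2k$ and that every $f|\gamma$ is divisible by $t^m$. Then $f^L/\Delta^m$ is a bounded modular form of weight $2kL-12m$, whose valuation at $\gamma$ is $L\,\nu(f|\gamma)$. The proof of Theorem \ref{thm:upper}, which is also valid in weight zero, gives
\[
\nu(f)-\nu(f|\gamma)\leq\Bigl(2k-\frac{12m}{L}\Bigr)p^{r-1}(pr-r+1).
\]
For cusp forms one takes $m=1$. The bound stated for cusp forms in \cite[\S4.5]{Kli23} is the one with $m=k$, so the two agree in weight two. That bound cannot hold for all cusp forms in all weights, since $\Delta g^{k-6}$ exceeds it when $k>L$.
\end{rmk}

\end{document}
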